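\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\curl}{\mathop{\mathrm{curl}}\nolimits}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}

\begin{document}

\title{\textbf{An Enstrophy Threshold for Rotating Fluids\\ in a 3D Layer}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
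Gallay and Roussier-Michon proved that infinite-energy solutions of the
Navier-Stokes-Coriolis system in $\RR^2\times\TT^1$ are global and
converge to a Lamb-Oseen vortex when the rotation speed $\Omega$ is
exponentially large in terms of the data. We show that the condition
$|\Omega|\ge C\|\nabla u_0\|_{L^2}^3(1+\|\partial_z u_0\|_{L^2})$ is
sufficient, whatever the energy and the circulation. Under this
condition the vertical shear is never amplified by more than a universal
factor. For that property our threshold is optimal, up to the value
of~$C$.
\end{abstract}

\section{Introduction}

Fast rotation prevents the formation of singularities in a viscous
incompressible fluid. This was established by Babin, Mahalov and
Nicolaenko \cite{bmn} in periodic domains, and by Chemin, Desjardins,
Gallagher and Grenier \cite{cdgg} in the whole space. The flow is
compared with a two-dimensional one, and the interaction between the
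two-dimensional part and the inertial waves is usually controlled by
Gronwall's lemma. This requires a rotation speed which is exponentially
large in terms of the data. The purpose of this paper is to determine
how much rotation is really needed in a horizontal layer.

Let $\DD=\RR^2\times\TT^1$, with $\TT^1=\RR/\ZZ$ and coordinates $(x,z)$.
If $\PP$ denotes the Leray projector, the Navier-Stokes-Coriolis system
with unit viscosity is
\begin{equation}\label{NSC}
 \partial_t u+\PP(u\cdot\nabla u)+\Omega\,\PP(e_3\wedge u)=\Delta u,
 \qquad \div u=0 .
\end{equation}
We write $u=\bar u+\tilde u$, where $\bar u=Qu=\int_{\TT^1}u\dd z$, and
$\bar\omega_3=\partial_1\bar u_2-\partial_2\bar u_1$. We work in the space
$X$ of Gallay and Roussier-Michon \cite{GR}, which consists of the
divergence-free fields for which
\[
 \|u\|_X=\|\tilde u\|_{H^1(\DD)}+\|\bar u_3\|_{H^1(\RR^2)}
 +\|\bar\omega_3\|_{L^1(\RR^2)}+\|\bar\omega_3\|_{L^2(\RR^2)}<\infty,
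\]
the field $\bar u_h=(\bar u_1,\bar u_2)$ being given by the Biot-Savart
law. Note that $\|\nabla u\|_{L^2}\le\|u\|_X$. This space contains
solutions of infinite energy, such as the Lamb-Oseen vortex
\[
 u^G(t,x)=\frac{1-e^{-|x|^2/(4(1+t))}}{2\pi|x|^2}\,(x^\perp,0),
 \qquad x^\perp=(-x_2,x_1).
\]

The main theorem of \cite{GR}, with the fifth remark that follows it,
states that the solution with data $u_0\in X$ is global and converges
in $X$ to a multiple of $u^G$ provided that
\begin{equation}\label{old}
 |\Omega|\ge\max\bigl(K_0^2\|\nabla\tilde u_0\|_{L^2}-K_0,\,0\bigr),
 \qquad K_0=Ce^{C\|u_0\|_X^8}.
\end{equation}
Ohyama and Takada \cite{OT} later obtained global solutions in the layer
for data in scale-invariant spaces and large $|\Omega|$, and studied the
limit $|\Omega|\to\infty$. We know of no earlier polynomial threshold for
this problem. Our main result is the following.

\begin{thm}\label{main}
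There is a universal constant $C_0$ such that, if $u_0\in X$ and
\begin{equation}\label{threshold}
 |\Omega|\ \ge\ C_0\,\|\nabla u_0\|_{L^2(\DD)}^3
 \bigl(1+\|\partial_z u_0\|_{L^2(\DD)}\bigr),
\end{equation}
then \eqref{NSC} has a unique global mild solution
$u\in C^0([0,\infty),X)$ with $u(0)=u_0$. For all $t\ge0$,
\begin{equation}\label{noamp}
 \|\partial_z u(t)\|_{L^2}\le C_0\,e^{-t/C_0}\|\partial_z u_0\|_{L^2},
 \qquad \|\nabla\tilde u(t)\|_{L^2}\le C_0\|\nabla u_0\|_{L^2}.
\end{equation}
Moreover $\|u(t)-\alpha u^G(t)\|_X\to0$ as $t\to\infty$, where
$\alpha=\int_{\RR^2}\bar\omega_3(0,x)\dd x$.
\end{thm}

For large data it is thus enough that $|\Omega|\ge C\|\nabla u_0\|_{L^2}^4$.
In other words, the period of rotation need only be a small fraction of
Leray's local existence time. The norms $\|\bar\omega_3\|_{L^1}$ and
$\|\bar u_3\|_{L^2}$ play no role. Our second result shows that the first
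estimate in \eqref{noamp} fails below the threshold, for every size of
the vertical shear.

\begin{thm}\label{sharp}
For every $H\ge1$ there is $c>0$ with the following property. If
$A\ge1/c$ and $0<d\le A$, there exists a smooth $u_0\in X$ with
$\|u_0\|_X\le A$ and $0<\|\partial_zu_0\|_{L^2}\le d$ such that, whenever
\[
 |\Omega|\le c\,A^3(1+d),
\]
the solution of \eqref{NSC} either blows up in finite time or satisfies
$\|\partial_zu(t)\|_{L^2}\ge H\|\partial_zu_0\|_{L^2}$ for some $t>0$.
\end{thm}

Some comments on these statements and on their proofs are in order.

\smallskip\noindent{\bf 1)} The threshold has a simple interpretation. An
eddy of width $1/B$, height $1/M$ and velocity $B$, with $1\le M\le B$,
has Reynolds number of order one, $\|\nabla u\|_{L^2}\sim BM^{-1/2}$ and
$\|\partial_zu\|_{L^2}\sim M^{1/2}$. It feels the rotation when its
inertial frequency $|\Omega|M/B$ exceeds its turnover rate $B^2$, that is,
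when $|\Omega|\gtrsim B^3/M\sim\|\nabla u\|_{L^2}^3\|\partial_zu\|_{L^2}$.

\smallskip\noindent{\bf 2)} Theorem~\ref{sharp} shows that
\eqref{threshold} is optimal for Theorem~\ref{main} as a whole. We do not
claim that singularities occur below the threshold. Particular data may
need much less rotation for global existence alone. For instance,
\eqref{old} requires none if $\tilde u_0$ is exponentially small.

\smallskip\noindent{\bf 3)} In $\RR^3$, with no two-dimensional part,
Iwabuchi and Takada \cite{IT} proved global existence when
$\|u_0\|_{\dot H^s}\le c|\Omega|^{(2s-1)/4}$ and $1/2<s<3/4$. Koh, Lee and
Takada \cite{KLT} extended the range to $s<9/10$, and Charve \cite{charve}
obtained related results around a fixed two-dimensional flow of finite
energy. The exponent $4$ above corresponds to $s=1$, and here the
two-dimensional part may be as large as the waves.

\smallskip\noindent{\bf 4)} The proof has three ingredients. The first
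replaces Gronwall's lemma. Resonant interactions with a two-dimensional
flow do not change the Sobolev norms of the waves \cite{bmn}, so the
exchange of energy is a time derivative at leading order. Related
identities appear in the work of Gallagher and Saint-Raymond \cite{GSR},
and in Gallet's stability analysis of forced periodic flows
\cite{gallet}. We use this cancellation scale by scale, with the material
derivative in place of $\partial_t$. The second is a Strichartz estimate
on short time intervals, in the spirit of \cite{BC,KT}, which allows a
drift of arbitrary amplitude. The third is a uniform bound on the
increments of $\bar u_3$. It substitutes for a bound on
$\|\nabla\bar u_3\|_{L^2}$, a quantity which is amplified by mixing.

\medskip
Section~\ref{cauchy} contains the proof of global existence and of
\eqref{noamp}. The convergence to Oseen's vortex is deduced in
Section~\ref{oseen}, and Theorem~\ref{sharp} is proved in
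Section~\ref{optimal}. The dispersive estimates are established in the
Appendix.

\section{The Cauchy problem}\label{cauchy}

By \cite[Proposition 2.2]{GR}, equation \eqref{NSC} has a unique local
solution in $X$, whose existence time is bounded from below in terms of
$\|u_0\|_X$. On compact intervals of existence we have $\bar u\in C^0_tL^4$
and, by parabolic regularity, $\tilde u\in L^2_tH^2$; the solution is
smooth for $t>0$. In this section we prove:

\begin{thm}\label{glob}
If \eqref{threshold} holds with $C_0$ large enough, the solution is
global, is bounded in $X$, satisfies \eqref{noamp}, and
$\int_0^\infty\|\Delta\tilde u\|_{L^2}^2\dd t<\infty$.
\end{thm}

We write $\|\cdot\|_p$ for the $L^p$ norm in space, and $L^qL^p$ for
$L^q(J,L^p)$ on the time interval $J$ under consideration. The letters
$K,N,N'$ denote dyadic numbers. We fix
\[
 \eps=\frac1{1000},\qquad \nu=\frac1{100},\qquad \beta=\frac1{36},\qquad
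 \gamma=\frac{41}{100}<\frac5{12}-\eps .
\]

\subsection{Reformulation of the problem}\label{reform}

We may assume that $A=\|\nabla u_0\|_2>0$. Let $D_0\ge2$ and $C_1\ge1$ be
universal constants, to be chosen in Section~\ref{global}, and set
\[
 D=\max(D_0,\|\partial_zu_0\|_2),\qquad a=D^{-1/100},\qquad B=A/a .
\]
We make the change of variables
\begin{equation}\label{rescale}
 u(t,x,z)=B\,u'(B^2t,Bx,z).
\end{equation}
Then $u'$ solves \eqref{NSC} in $\DD$ with rotation speed $\Omega/B^2$,
provided that all differential operators and Sobolev norms are built
from $\nabla=(\partial_1,\partial_2,B^{-1}\partial_z)$. We adopt this
convention and drop the primes. If $C_0\ge C_1D_0$, our hypotheses give
\begin{equation}\label{data}
 \|\nabla u_0\|_2=a,\qquad \|\tilde u_0\|_2\le\|\partial_zu_0\|_2\le D,\qquad
 \rho_*:=\frac{|\Omega|}{B^3}\ge C_1a^3D=C_1D^{0.97}.
\end{equation}
No constant in the estimates below depends on $B$.

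The vertical average satisfies
\begin{equation}\label{mean}
 \partial_t\bar u+\PP(\bar u\cdot\nabla\bar u)=\Delta\bar u+\PP f,
 \qquad f=-Q(\tilde u\cdot\nabla\tilde u).
\end{equation}
We expand $\tilde u=\sum_{n\ne0}w^n(t,x)e^{2\pi inz}$. On the $n$-th mode
$\nabla$ has symbol $i\xi$, where $\xi=(k,\kappa)$, $k\in\RR^2$ and
$\kappa=2\pi n/B$. For such a mode we write
$\|w\|_{\dot H^s}=\||\xi|^s\hat w\|_2$. Let
\[
 \Lambda=\curl+|\nabla|(1-\PP).
\]
This is a self-adjoint Fourier multiplier on $L^2(\RR^2,\CC^3)$. Its
symbol is smooth and homogeneous of degree one in $\xi\ne0$, and
$\Lambda^2=-\Delta$. Hence $g(\Lambda)=\sum_\pm g(\pm|\nabla|)\Pi_\pm$ for
any function $g$, where $\Pi_\pm=\frac12(1\pm\Lambda/|\nabla|)$. These
operators commute with $\PP$. Since $\curl(e_3\wedge w)=-i\kappa w$ when
$\div w=0$, the mode $w=w^n$ solves
\begin{equation}\label{wave}
 \partial_tw-i\rho\Lambda^{-1}w+\PP(\bar u\cdot\nabla w+w\cdot\nabla\bar u)
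 =\Delta w+F,\qquad \div w=\div F=0 .
\end{equation}
Here $\rho=2\pi n\Omega/B^3$, so that $|\rho|\ge|n|\rho_*$, and $F$ is the
$n$-th Fourier coefficient of $-\PP\div(\tilde u\otimes\tilde u)$.

Fix a smooth even function $\varphi\ge0$ supported in $\{1/2\le|c|\le2\}$,
with $\sum_N\varphi(c/N)=1$ for $c\neq0$. For a mode $w$ we set
$w_N=\varphi(\Lambda/N)w$, which vanishes if $2N<|\kappa|$. For a
$z$-independent function $g$ we set $g_K=P_Kg$, where $P_K$ has symbol
$\varphi(|k|/K)$. Finally we write
\[
 \bar u=U+Z,\qquad U=\sum_{K\le1}\bar u_K,\qquad \cD=\partial_t+U\cdot\nabla .
\]

\subsection{Dispersive properties}

The enstrophy does not control the amplitude of $U$. We therefore need a
Strichartz estimate in which only the increments of the drift appear. It
is proved in the Appendix.

\begin{prop}\label{strichartz}
Let $J=[t_0,T]$. Let $U:J\times\RR^2\to\RR^3$ be continuous, bounded,
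uniformly Lipschitz in $x$ and divergence-free, with
$|U(t,x)-U(t,x')|\le|x-x'|^\eps$. Suppose that $w\in C^0(J,L^2)$ has
spectrum in $\{N/2\le|\xi|\le2N\}$ and that
$(\cD-i\rho\Lambda^{-1})w=G$, with $\rho\ne0$. For any $\tau>0$, setting
$R=|\rho|\tau/N$, we have
\[
 \|w\|_{L^2L^\infty}\les NR^{-5/12}\Bigl(\tau^{1/2}\|w(t_0)\|_2
 +\bigl(1+\tau N(R/N)^\eps\bigr)\|w\|_{L^2L^2}+\tau\|G\|_{L^2L^2}\Bigr),
\]
with a universal constant.
\end{prop}

\subsection{Estimates for the two-dimensional part}

\begin{prop}\label{meanprop}
Let $M\ge1$, $0<a\le1$ and $D\ge2$. Let $\bar u\in C^0([0,T],X)$ solve
\eqref{mean} with $\|\nabla\bar u(0)\|_2\le a$. Assume that, for all
$t\in(0,T]$ and $K\le1$,
\begin{equation}\label{force}
 \|f\|_{L^2(t,T;L^2)}\le Ma\min(1,Dt^{-1/3}),\qquad
 \|f_K(t)\|_2\le MaD^\eps .
\end{equation}
Then, with $\eta=C(M)\,aD^\eps$, we have on $(0,T]$
\begin{equation}\label{meanbound}
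 \|Z\|_{H^1}\le\eta,\qquad
 \|V\|_\infty+K^2\|V\|_2+\|\cD V\|_2\le\eta K^{-\eps},
\end{equation}
for all $K\le1$ and $V\in\{\bar u_K,\,K^{-1}\curl\bar u_K\}$.
\end{prop}

\begin{proof}
In this proof the constants may depend on $M$. Set $b=\bar u_h$,
$\zeta=\bar\omega_3$, $\theta=\bar u_3$ and $\delta_yg=g(\cdot-y)-g$. We have
\begin{equation}\label{zetatheta}
 (\partial_t+b\cdot\nabla-\Delta)\zeta=\partial_1f_2-\partial_2f_1,\qquad
 (\partial_t+b\cdot\nabla-\Delta)\theta=f_3 .
\end{equation}
The energy estimate for $\zeta$ and the Gagliardo-Nirenberg inequality
give
\begin{equation}\label{bincr}
 \|\nabla b\|_2=\|\zeta\|_2\les a,\qquad
 \|\delta_yb\|_p\les_p a|y|^{2/p}\quad(2\le p<\infty).
\end{equation}
We use two classical facts. First, since $\div b=0$, the evolution
operator $S(t,t')$ of $\partial_t+b\cdot\nabla-\Delta$ is a contraction on
every $L^p$. It maps $L^2$ to $L^p$, $p\geq 2$, with norm
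$\les(t-t')^{1/p-1/2}$ independently of $b$ (Nash's estimate, see
\cite{CL}). Second, if $p$ is an even integer and $g$ is real, then
$-\int g_K^{p-1}\Delta g_K\ge c_pK^2\|g_K\|_p^p$, see
\cite[Section 2.1]{BCD}. For such $p$ it follows that
\begin{equation}\label{damp}
 \ddt\|\theta_K\|_p+c_pK^2\|\theta_K\|_p\le\|R_K\theta\|_p+\|f_K\|_p,
 \qquad R_K=[b\cdot\nabla,P_K].
\end{equation}
Let $h_K=K^2h(K\cdot)$ be the kernel of $P_K$. In the spirit of
\cite{CET}, we use $\div b=0$ to express the commutator through increments:
\begin{equation}\label{comm}
 R_Kg=-\int_{\RR^2}\bigl(\nabla h_K(y)\cdot\delta_yb\bigr)\,\delta_yg\dd y .
\end{equation}

\smallskip\noindent{\bf Step 1: a slowly growing bound.} We claim that
\begin{equation}\label{slow}
 \|\delta_y\theta(t)\|_p\les_p a(1+t+|y|)^{2/p},\qquad 2<p<\infty .
\end{equation}
Let $L\sim1+t+|y|$ be dyadic and $b^\flat=P_{\le1/L}b$. Then
$\|\nabla b^\flat\|_\infty\les1/L$ and $\|b-b^\flat\|_p\les L^{2/p}$. Let
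$\theta^\flat$ solve $(\partial_t+b^\flat\cdot\nabla-\Delta)\theta^\flat=0$
with initial data $P_{\le1/L}\theta(0)$. As
$\int_0^t\|\nabla b^\flat\|_\infty\les1$, we have on $[0,t]$
\[
 \|\nabla\theta^\flat\|_p\les aL^{2/p-1},\qquad
 \|\nabla\theta^\flat\|_\infty\les a/L .
\]
In particular $\|\delta_y\theta^\flat(t)\|_p\les aL^{2/p}$. The difference
$\theta-\theta^\flat$ solves the equation with drift $b$ and source
$f_3-(b-b^\flat)\cdot\nabla\theta^\flat$. Therefore
\[
 \|(\theta-\theta^\flat)(t)\|_p\les aL^{2/p}
 +\int_0^t(t-t')^{\frac1p-\frac12}\|f(t')\|_2\dd t'+t\,aL^{2/p-1}
 \les aL^{2/p},
\]
which proves \eqref{slow}. Averaging over $y$, we also obtain
\begin{equation}\label{slow2}
 \|\theta_K(t)\|_p\les a(1+t+1/K)^{2/p},\qquad
 \|P_{>1}\theta(t)\|_p\les a(1+t)^{2/p}.
\end{equation}

\smallskip\noindent{\bf Step 2: a uniform bound.} Let $r=24/\eps$, an even
integer. For $t\ge1$, the function $S(t,t/2)\zeta(t/2)$ has $L^{2r}$ norm
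$\les t^{-1/3}$. By \eqref{force}, its difference with $\zeta(t)$ has $L^2$
norm $\les Dt^{-1/3}$. Applying the Biot-Savart law to both pieces, we get
\[
 \|\delta_yb(t)\|_{2r}\les Dt^{-1/3}(1+|y|).
\]
Let $\underline K=\min(K,1)$ and $t_K=(D/\underline K^2)^6$. For
$t\ge t_K/2$, this bound, \eqref{comm} and \eqref{slow} with $p=2r$ give
\[
 \|R_K\theta(t)\|_r\les a(1+K)Dt^{1/r-1/3}\les a(1+K)\underline K^2 .
\]
For $t\ge t_K$ we integrate \eqref{damp} over $[t/2,t]$, using
$\|f_K\|_r\les K^{1-2/r}\|f\|_2$, and find
\[
 \|\theta_K(t)\|_r\les a\,t^{2/r}e^{-c_rK^2t/2}+\frac a{1+K}
 +aK^{-2/r}Dt^{-1/3}\les a(1+K)^{-2/r}.
\]
The last inequality holds because $K^2t\ge\max(K,1)^2t^{1/2}$ and
$Dt^{-1/3}\le\underline K^4$. For $t\le t_K$ we use \eqref{slow2} instead.
Thus, at all times, $\|P_{>1}\theta\|_r\les aD^\eps$ and
$\|\theta_K\|_r\les a(D/K)^\eps$ for $K\le1$. We sum these bounds using
$\|\delta_y\theta_K\|_r\les\min(1,K|y|)\|\theta_K\|_r$. Together with
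\eqref{bincr}, this yields
\begin{equation}\label{unif}
 \|\delta_y\bar u\|_r\les aD^\eps(1+|y|)^\eps .
\end{equation}
The bound on $\|V\|_\infty$ follows by Bernstein's inequality.

\smallskip\noindent{\bf Step 3: bounds in $L^2$.} We insert \eqref{unif}
into \eqref{comm}, together with \eqref{bincr} for $1/p=1/2-1/r$. This
gives
\begin{equation}\label{comm2}
 \|R_K\bar u\|_2\les aD^\eps(K^\eps+K^{-\eps}).
\end{equation}
By \eqref{damp} with $p=2$,
\[
 K\|\theta_K(t)\|_2\les K\|\theta_K(0)\|_2+\|f_K\|_{L^2L^2}
 +aD^\eps K^{-1}(K^\eps+K^{-\eps}).
\]
Since $\|\nabla b\|_2\les a$, this proves the bound on $\|V\|_2$ and, after
summing the squares over $K>1$, the bound on $Z$.

Finally, let $\bar p$ solve
$-\Delta\bar p=\sum\partial_ib_j\,\partial_jb_i$. Then
\[
 \cD\bar u_K=\Delta\bar u_K+R_K\bar u+\PP f_K-\nabla\bar p_K
 -Z_h\cdot\nabla\bar u_K .
\]
Here $\|\nabla\bar p_K\|_2\les\|\nabla b\|_2^2\les a$ and $\|Z_h\|_2\les a$.
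So for $K\le1$ each term has $L^2$ norm $\les a(D/K)^\eps$. The same
argument applies to $K^{-1}\curl\bar u_K$, because \eqref{comm} and
\eqref{comm2} remain valid when $P_K$ is replaced by $K^{-1}\partial_jP_K$.
\end{proof}

\subsection{Energy estimates for the waves}

We now regard \eqref{wave} as a linear equation on an interval
$J=[t_0,T]$, with $w\in C^0_tH^1\cap L^2H^2$ and $F\in L^2L^2$. Define
\[
 E_s=\|w\|_{L^\infty\dot H^s}+\|w\|_{L^2\dot H^{s+1}},\quad
 d_s=\|w(t_0)\|_{\dot H^s}+\|F\|_{L^2\dot H^{s-1}},\quad
 d_*=d_1+|\rho|^{-\gamma}d_{2/3}.
\]

\begin{prop}\label{linear}
There is a universal $\eta_0\in(0,1)$ such that, if $\bar u$ satisfies
\eqref{meanbound} with $\eta\le\eta_0$, and if $\kappa\ne0$ and
$|\rho|\ge1$, then
\begin{gather}
 E_0\les d_0,\qquad E_{2/3}\les d_{2/3},\qquad E_1\les d_*,\label{lin1}\\
 \sum_{N\le16}\|w_N\|_{L^2L^\infty}\les|\rho|^{-\gamma}\min(d_0,d_{2/3}),
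 \label{lin2}\\
 \|w_N\|_{L^2L^\infty}\les\min\bigl(1,N^3/|\rho|\bigr)^\gamma\,
 \min(d_0,d_*/N),\qquad N\ge32 .\label{lin3}
\end{gather}
All constants are universal.
\end{prop}

\begin{proof}
Throughout, $s\in\{0,2/3,1\}$ and $\sigma\in\{0,2/3\}$. Set
\[
 F'=F-\PP\div(Z\otimes w+w\otimes Z),\quad
 Y_s=E_s+\|F'\|_{L^2\dot H^{s-1}},\quad
 \Sigma=\sup_{N\le16}N^{-\beta}\|w_N\|_{L^2L^\infty}.
\]
These norms are finite because $\kappa\ne0$. The Sobolev embeddings in
$\RR^2$ give $\|Zg\|_{H^s}\les\|Z\|_{H^1}\|g\|_{H^{s+1}}$ for $s=0,1$,
uniformly in $\kappa$, hence also for $s=2/3$ by interpolation. We apply
this to $w_{>1}$. For the remaining part we use
$\|Z\otimes w_{\le1}\|_{H^1}\les\|Z\|_{H^1}\|w_{\le1}\|_\infty$. Thus
\begin{equation}\label{Zterm}
 \|F'-F\|_{L^2\dot H^{s-1}}\les\eta(E_s+\Sigma).
\end{equation}

\smallskip\noindent{\bf Step 1: the equation at frequency $N$.} Let $g$ be
smooth and supported in $\{1/4\le|c|\le4\}$, and let
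$\mathcal M=g(\Lambda/N)$. The kernel of $\mathcal M$ is $N^2h(N\cdot)$,
with $h$ bounded in the Schwartz class uniformly in $\kappa$ and $N$. The
constants in this step depend linearly on a fixed $C^k$ norm of $g$.
Since $\div(U\cdot\nabla w)=\div(w\cdot\nabla U)$, equation \eqref{wave}
gives $(\cD-i\rho\Lambda^{-1})\mathcal Mw=G$, where
\[
 G=\mathcal M(\Delta w+F')+[U\cdot\nabla,\mathcal M]w
 +\mathcal M(1-2\PP)(w\cdot\nabla U).
\]
Split $U=U'+U''$, where $U'$ collects the terms with $K\le N/32$. By
\eqref{meanbound},
\[
 \|\nabla U'\|_\infty\les\eta\min(1,N)^{1-\eps},\qquad
 \|U''\|_\infty+N^2\|U''\|_2\les\eta N^{-\eps}.
\]
In the last two terms of $G$, the field $U'$ meets only the part $w'$ of
$w$ with $N/8\le|\xi|\le8N$. Since
$\|[U'_j,\mathcal M]\|_{L^2\to L^2}\les N^{-1}\|\nabla U'\|_\infty$, its
contribution to $\|G\|_2$ is $\les\|\nabla U'\|_\infty\|w'\|_2$. For $U''$ we
expand the commutator and write the products under $\mathcal M$ in
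divergence form. Its contribution is
\[
 \les N\|U''\|_\infty\bigl(\|\mathcal Mw\|_2+\|w_{>N}\|_2\bigr)
 +N\|U''\|_2\|w_{\le N}\|_\infty .
\]
For $N\le16$ we thus obtain, using $\beta-\eps>2\nu$,
\begin{equation}\label{Glow}
 \|G\|_{L^2L^2}\les(N^{1-\sigma}+\eta N^{-\sigma-\eps})Y_\sigma
 +\eta N^{\beta-\eps-1}\Sigma\les N^{2\nu-1}(Y_\sigma+\eta\Sigma).
\end{equation}
For $N\ge32$ we have $U''=0$, and so
\begin{equation}\label{Ghigh}
 \|G\|_{L^2L^2}\les N^{1-s}Y_s .
\end{equation}

\smallskip\noindent{\bf Step 2: dispersion.} By \eqref{meanbound},
\[
 |U(x)-U(x')|\les\eta\sum_{K\le1}K^{-\eps}\min(1,K|x-x'|)\les\eta|x-x'|^\eps,
\]
so Proposition~\ref{strichartz} applies to $w_N$ if $\eta_0$ is small.

For $N\le16$ we take $\tau=N^{-\sigma}$. Then $R=|\rho|N^{-1-\sigma}$ and
$\tau N(R/N)^\eps\les|\rho|^\eps$. By \eqref{Glow}, the three terms in the
parentheses are $\les|\rho|^\eps N^{-1-\sigma}(Y_\sigma+\eta\Sigma)$. Hence
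\[
 \|w_N\|_{L^2L^\infty}\les|\rho|^{-\gamma}N^{\frac5{12}(1+\sigma)-\sigma}
 (Y_\sigma+\eta\Sigma).
\]
The exponent of $N$ is at least $\beta$. Absorbing $\eta\Sigma$, we get
\begin{equation}\label{Sigma}
 \Sigma\les|\rho|^{-\gamma}Y_\sigma .
\end{equation}
For $N\ge32$ we take $\tau=N^{-2}$, so that $R=|\rho|/N^3$ and
$\tau N(R/N)^\eps\le R^\eps$. Using \eqref{Ghigh} if $R\ge1$, and
Bernstein's inequality otherwise, we find
\begin{equation}\label{Shigh}
 \|w_N\|_{L^2L^\infty}\les\min(1,N^3/|\rho|)^\gamma N^{-s}Y_s .
\end{equation}

\smallskip\noindent{\bf Step 3: the exchange of energy.} Let
$m(c)=|c|^{2s}$ and $\langle v,v'\rangle=\int v\cdot\overline{v'}\dd x$.
Modulo a gradient, $U\cdot\nabla w+w\cdot\nabla U$ equals
$(\curl U)\wedge w-U\wedge\Lambda w$. Therefore
\begin{equation}\label{energy}
 \ddt\|w\|_{\dot H^s}^2+2\|w\|_{\dot H^{s+1}}^2
 =2\,\mathrm{Re}\,\langle F',m(\Lambda)w\rangle-\sum_{K\le1}I_K,
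\end{equation}
where $I_K=2\,\mathrm{Re}\,\langle(\curl\bar u_K)\wedge w
-\bar u_K\wedge\Lambda w,\,m(\Lambda)w\rangle$. We shall prove that, for
$\sigma\le s$ and $t\in J$,
\begin{equation}\label{exchange}
 \Bigl|\int_{t_0}^t\sum_{K\le1}I_K\dd t'\Bigr|
 \les\eta E_s^2+\eta|\rho|^{-1}Y_\sigma^2 .
\end{equation}

For a real field $V(x)$ and a symbol $p(c,c')$, define
\[
 \cB[V,p]=\frac1{2\pi}\sum_{\pm,\pm'}\iint p(\pm|\xi|,\pm'|\xi'|)\,
 \bigl(\hat V(k'-k)\wedge\Pi_\pm\hat w(k)\bigr)\cdot
 \overline{\Pi_{\pm'}\hat w(k')}\dd k\dd k',
\]
where $\xi'=(k',\kappa)$. If $p=g(c)\overline{g'(c')}$ for two functions
$g,g'$, this is $\langle V\wedge g(\Lambda)w,g'(\Lambda)w\rangle$. Since
$V\wedge{}$ is skew-adjoint,
\[
 I_K=\cB\bigl[K^{-1}\curl\bar u_K,\;K(m(c')-m(c))\bigr]
 +\cB\bigl[\bar u_K,\;c'm(c)-c\,m(c')\bigr].
\]
The essential point is that both symbols vanish on the resonant set
$\{c=c'\}$.

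We multiply these symbols by $\varphi(c/N)\varphi(c'/N')$, and denote the
corresponding part of $I_K$ by $I_{K,N,N'}$. Let $N_+=\max(N,N')$ and
$N_-=\min(N,N')$. This part is zero unless
\begin{equation}\label{triangle}
 K\le8N_+,\qquad N_+\le8\max(K,N_-).
\end{equation}
In that case each localized symbol has the form
\begin{equation}\label{symbol}
 N_+^{2s}\,(c'-c)\,q(c/N,c'/N'),
\end{equation}
where $q$ is supported in $\{1/2\le|c|,|c'|\le2\}$ and is bounded in every
$C^k$, uniformly in $K,N,N'$. For $N\sim N'$ this follows from the
homogeneity and smoothness of the divided differences. For $N_-\ll N_+$ it
follows from $|c-c'|\sim N_+$. For the first symbol, $q$ carries an
additional factor $K/N_+$.

Expanding in a double Fourier series, we can write any such $q$ as a sum
of products $g(c)\overline{g'(c')}$ with $g,g'$ as in Step~1. The
coefficients decay rapidly, while the $C^k$ norms of the factors grow
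polynomially. It is therefore enough to estimate one product. We then
write $v=g(\Lambda/N)w$ and $v'=g'(\Lambda/N')w$. Both fields are
divergence-free.

\smallskip\noindent{\bf Step 4: the case $K\le(N_+/16)^3$.} Since $K\le1$,
we have $K\le N_+/16$, hence $N\sim N'$ by \eqref{triangle}. The identity
$v\wedge\curl\overline{v'}+\overline{v'}\wedge\curl v=
\nabla(v\cdot\overline{v'})-\div(v\otimes\overline{v'}+\overline{v'}\otimes v)$
gives
\[
 \langle\bar u_K\wedge v,\Lambda v'\rangle
 -\langle\bar u_K\wedge\Lambda v,v'\rangle
 =\int\nabla\bar u_K:(v\otimes\overline{v'}+\overline{v'}\otimes v)\dd x .
\]
This bounds the second form by $C\eta K^{1-\eps}N^{2s}\|v\|_2\|v'\|_2$. The
first form obeys the same bound directly, thanks to the factor $K/N_+$.
The sum of $K^{1-\eps}$ over the present range is
$\les\min(1,N)^{3-3\eps}\le N^2$. All these terms together are thus
$\les\eta\|w\|_{\dot H^{s+1}}^2$, which accounts for the first term in
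\eqref{exchange}.

\smallskip\noindent{\bf Step 5: the case $K>(N_+/16)^3$.} Now $N_+<16$. In
\eqref{symbol} we write $c'-c=(1/c-1/c')\,cc'$, and we include the factor
$cc'/(NN')$ in $q$. Since $N_+^{2s}\les N_+^{2\sigma}$, we have to estimate
$N_+^{2\sigma+1}N_-|\int_{t_0}^t\Theta\dd t'|$, where $V$ is as in
\eqref{meanbound} and
\[
 \Theta=\langle V\wedge\Lambda^{-1}v,v'\rangle
 -\langle V\wedge v,\Lambda^{-1}v'\rangle .
\]
Let $G,G'$ be the source terms for $v,v'$ from Step~1. The operator
$U\cdot\nabla$ is skew-adjoint and obeys the Leibniz rule, so
\begin{equation}\label{normal}
 i\rho\,\Theta=\ddt\langle V\wedge v,v'\rangle
 -\langle\cD V\wedge v,v'\rangle-\langle V\wedge G,v'\rangle
 -\langle V\wedge v,G'\rangle .
\end{equation}
Denote by $v_\pm,G_\pm$ the functions associated with $N_\pm$. By
Bernstein's inequality, \eqref{Glow} and \eqref{Sigma},
\[
 \|v_\pm\|_{L^\infty L^2}+N_\pm\|v_\pm\|_{L^2L^2}+\|v_\pm\|_{L^2L^\infty}
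 \les N_\pm^{-\sigma}Y_\sigma,\qquad
 \|G_\pm\|_{L^2L^2}\les N_\pm^{2\nu-1}Y_\sigma .
\]
Using either $\|V\|_\infty$ or $\|V\|_2$, we also have
\[
 \bigl\||V||v_-|\bigr\|_{L^2L^2}
 \les\eta K^{-\eps}N_-^{-1-\sigma}\min\Bigl(1,\frac{N_-}{K^2}\Bigr)Y_\sigma
 \les\eta K^{-\eps}N_-^{-1-\sigma}\Bigl(\frac{N_-}{N_+^2}\Bigr)^{\sigma+\nu}
 Y_\sigma .
\]
Indeed, by \eqref{triangle}, either $K\sim N_+$ or $N_-/N_+^2\gtrsim1$.

We integrate \eqref{normal} in time and multiply by $N_+^{2\sigma+1}N_-$.
Up to the common factor $C\eta K^{-\eps}Y_\sigma^2$, the four terms on the
right are bounded as follows:
\[
\begin{array}{lll}
 \text{boundary terms:}&
 \|V\|_{L^\infty L^\infty}\|v_+\|_{L^\infty L^2}\|v_-\|_{L^\infty L^2}
 &\text{gives }N_+^{1+\sigma}N_-^{1-\sigma},\\[1mm]
 \text{term with }\cD V:&
 \|\cD V\|_{L^\infty L^2}\|v_+\|_{L^2L^2}\|v_-\|_{L^2L^\infty}
 &\text{gives }N_+^{\sigma}N_-^{1-\sigma},\\[1mm]
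 \text{term with }G_-:&
 \|V\|_{L^\infty L^\infty}\|v_+\|_{L^2L^2}\|G_-\|_{L^2L^2}
 &\text{gives }N_+^{\sigma}N_-^{2\nu},\\[1mm]
 \text{term with }G_+:&
 \||V||v_-|\|_{L^2L^2}\|G_+\|_{L^2L^2}&\text{gives }N_-^{\nu}.
\end{array}
\]
Hence $|\int_{t_0}^tI_{K,N,N'}\dd t'|\les
\eta|\rho|^{-1}K^{-\eps}N_-^\nu Y_\sigma^2$. Summing over
$K>(N_+/16)^3$ and then over $N_+\ge N_-$ replaces $K^{-\eps}$ by
$CN_-^{-3\eps}$. The remaining sum over $N_-<16$ converges because
$\nu>3\eps$. This proves \eqref{exchange}.

\smallskip\noindent{\bf Step 6: conclusion.} Combining \eqref{energy},
\eqref{exchange}, \eqref{Zterm} and \eqref{Sigma}, we get
\[
 Y_s\les d_s+\eta^{1/2}\bigl(Y_s+|\rho|^{-\gamma}Y_\sigma\bigr),
 \qquad\sigma\le s .
\]
For small $\eta_0$, the choice $s=\sigma$ gives $Y_\sigma\les d_\sigma$.
The choice $(s,\sigma)=(1,2/3)$ then gives $Y_1\les d_*$. This proves
\eqref{lin1}. Estimates \eqref{lin2} and \eqref{lin3} follow from
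\eqref{Sigma} and \eqref{Shigh}.
\end{proof}

\subsection{Global existence}\label{global}

\begin{proof}[Proof of Theorem~\ref{glob}]
Let $T_*$ be the maximal existence time, and let $\Gamma\ge2$ be a large
universal constant. Suppose that $T<T_*$ is such that, on $[0,T]$,
\begin{equation}\label{boot}
\begin{gathered}
 \|\nabla\tilde u\|_{L^\infty L^2}\le\Gamma a,\qquad
 \|\tilde u\|_{L^\infty L^2}\le\Gamma D,\\
 \sup_{0\le t\le T}t^{1/3}\|\tilde u\|_{L^2(t,T;L^\infty_xL^2_z)}\le\Gamma D,
 \qquad\|\tilde u\|_{L^2L^\infty}\le\Gamma^{-1}.
\end{gathered}
\end{equation}
These bounds hold for small $T$, and their left-hand sides are continuous
in $T$. We shall improve each of them by a factor $2$.

We have $\|f\|_2\le\|\tilde u\|_{L^\infty_xL^2_z}\|\nabla\tilde u\|_2$. For
$K\le1$, the Bernstein and Gagliardo-Nirenberg inequalities give
\[
 \|f_K\|_2\les\|\tilde u\|_{L^{2/\eps}_xL^2_z}\|\nabla\tilde u\|_2
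 \les\|\tilde u\|_2^\eps\|\nabla\tilde u\|_2^{2-\eps}.
\]
So \eqref{force} holds with $M=C\Gamma^2$, and \eqref{meanbound} holds with
$\eta=C(\Gamma)D^{\eps-1/100}$. If $D_0$ is large in terms of $\Gamma$, then
$\eta\le\eta_0$. Proposition~\ref{linear} then applies to every mode $w^n$
on every interval $[t_0,T]$. From now on the implicit constants do not
depend on $\Gamma$. We denote by $d_s^n$ and $d_*^n$ the quantities
associated with $w^n$.

\smallskip\noindent{\bf i) Sobolev norms.} For $0\le s\le1$ we have
$\|\tilde u\otimes\tilde u\|_{\dot H^s}\le2\|\tilde u\|_\infty
\|\tilde u\|_{\dot H^s}$. For $0<s<1$ this follows from the expression of
the norm by finite differences. Consequently
\[
 \|d_s^n\|_{\ell^2}\le\|\tilde u(t_0)\|_{\dot H^s}
 +\frac2\Gamma\|\tilde u\|_{L^\infty\dot H^s},\qquad
 \|nd_0^n\|_{\ell^2}\le\|\partial_zu(t_0)\|_2
 +\frac2\Gamma\|\partial_zu\|_{L^\infty L^2}.
\]
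By \eqref{lin1}, the last terms can be absorbed if $\Gamma$ is large. On
$[t_0,T]$, for $\sigma\in\{0,2/3\}$, we obtain
\begin{align}
 \|\tilde u\|_{L^\infty\dot H^\sigma}+\|\tilde u\|_{L^2\dot H^{\sigma+1}}
 +\|d_\sigma^n\|_{\ell^2}&\les\|\tilde u(t_0)\|_{\dot H^\sigma},\label{g1}\\
 \|\partial_zu\|_{L^\infty L^2}+\|\nabla\partial_zu\|_{L^2L^2}
 +\|nd_0^n\|_{\ell^2}&\les\|\partial_zu(t_0)\|_2 .\label{g2}
\end{align}
Take $t_0=0$. By \eqref{data} we have
$\|\tilde u_0\|_{\dot H^{2/3}}\le D^{1/3}$ and
$\rho_*^{-\gamma}D^{1/3}\le D^{-0.064}\le a$. The same absorption gives
\begin{equation}\label{g3}
 \|\nabla\tilde u\|_{L^\infty L^2}+\|\Delta\tilde u\|_{L^2L^2}
 +\|d_*^n\|_{\ell^2}\les a .
\end{equation}
For large $\Gamma$, this improves the first two bounds in \eqref{boot}.

\smallskip\noindent{\bf ii) Decay.} Let $0<t\le T$. By \eqref{g1} with
$\sigma=0$, there is $t_0\in[0,t]$ such that
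$\|\nabla\tilde u(t_0)\|_2\les Dt^{-1/2}$ and $\|\tilde u(t_0)\|_2\les D$.
Hence $\|\tilde u(t_0)\|_{\dot H^{2/3}}\les Dt^{-1/3}$. On $[t_0,T]$ we have
$\|w^n\|_{L^2L^\infty}\les d^n_{2/3}$. This follows from \eqref{lin2} for
the frequencies $N\le16$, and from \eqref{lin1} and Bernstein's inequality
for the others. Summing the squares and using \eqref{g1}, we get
$\|\tilde u\|_{L^2(t,T;L^\infty_xL^2_z)}\les Dt^{-1/3}$. This improves the
third bound for large $\Gamma$, which is now fixed.

\smallskip\noindent{\bf iii) The norm in $L^2L^\infty$.} We take $t_0=0$
and sum $\|w^n_N\|_{L^2L^\infty}$ over $n$ and $N$. We know that
\[
 \|d^n_{2/3}\|_{\ell^2}\les D^{1/3},\qquad\|nd_0^n\|_{\ell^2}\les D,\qquad
 \|d_*^n\|_{\ell^2}\les a .
\]
Let $n_0=D^{2/3}$. By \eqref{lin2} and the Cauchy-Schwarz inequality, the
sum over $N\le16$ is
\[
 \les\rho_*^{-\gamma}\Bigl(\sum_{0<|n|\le n_0}|n|^{-\gamma}d_{2/3}^n
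 +\sum_{|n|>n_0}|n|^{-\gamma}d_0^n\Bigr)
 \les\rho_*^{-\gamma}D^{1/3}n_0^{1/2-\gamma}\le D^{-0.004}.
\]
Since $3\gamma>1$, estimate \eqref{lin3} gives
\[
 \sum_{N\ge32}\|w_N^n\|_{L^2L^\infty}\les
 \min\Bigl(|n\rho_*|^{-1/3}d_*^n,\ |n\rho_*|^{-1/6}(d_0^nd_*^n)^{1/2}\Bigr).
\]
For any $n_1>0$, we use the first bound when $|n|\le n_1$ and the second
when $|n|>n_1$. The sum over $n$ is then
\[
 \les\rho_*^{-1/3}n_1^{1/6}a+\rho_*^{-1/6}n_1^{-1/6}(aD)^{1/2}.
\]
Choosing $n_1$ to make the two terms equal, we conclude that
\[
 \|\tilde u\|_{L^2L^\infty}\les D^{-0.004}+(a^3D/\rho_*)^{1/4}
 \le D_0^{-0.004}+C_1^{-1/4}.
\]
For $D_0$ and $C_1$ large, this improves the last bound in \eqref{boot}.
Hence \eqref{boot}--\eqref{g3} hold for all $T<T_*$.

\smallskip\noindent{\bf iv) The norm in $X$.} We return to the original
variables and work on $[0,T_*)$. By \eqref{boot}, $f\in L^2L^2$. The
Poincar\'e and Sobolev inequalities give
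$\|f\|_2+\|\nabla f\|_1\les\|\Delta\tilde u\|_2^2$, which is integrable in
time by \eqref{g3}. It follows from \eqref{zetatheta} that $\zeta$ is
bounded in $L^1\cap L^2$, that $\theta$ is bounded in $L^2$, and that
$\nabla\theta\in L^2L^2$. Moreover, by Ladyzhenskaya's inequality,
\[
 \ddt\|\nabla\theta\|_2^2\les\|\zeta\|_2^2\|\nabla\theta\|_2^2+\|f\|_2^2,
\]
and the right-hand side is integrable. Thus $u$ is bounded in $X$, and
$T_*=\infty$.

The second estimate in \eqref{noamp} follows from \eqref{g3}. As for the
first, the bound on $\partial_zu$ in \eqref{g2} is invariant under
\eqref{rescale}. With Poincar\'e's inequality it gives, for $t>t_0$,
\[
 (t-t_0)\|\partial_zu(t)\|_2^2\les\int_{t_0}^t\|\partial_zu\|_2^2\dd t'
 \les\|\partial_zu(t_0)\|_2^2 .
\]
So $\|\partial_zu\|_2$ is at least halved over every interval of a fixed
universal length. Together with \eqref{g2}, this proves \eqref{noamp}.
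\end{proof}

\section{Convergence to Oseen vortices}\label{oseen}

We use the case of \cite[Theorem 1.1]{GR} in which the right-hand side of
\eqref{old} vanishes. It says that for each $r>0$ there is $\delta(r)>0$
with the following property: if $\|u_0\|_X\le r$ and
$\|\nabla\tilde u_0\|_2\le\delta(r)$, then for every $\Omega\in\RR$ the
solution is global and $\|u(t)-\alpha u^G(t)\|_X\to0$, where $\alpha$ is
the circulation of $u_0$.

Let $u$ be given by Theorem~\ref{glob}, and let $r=\sup_t\|u(t)\|_X$. Since
$\int_0^\infty\|\nabla\tilde u\|_2^2\dd t<\infty$, there is a time $t_1$ at
which $\|\nabla\tilde u(t_1)\|_2\le\delta(r)$. The circulation is conserved
by \eqref{zetatheta}. The quoted result, applied from time $t_1$, gives
$\|u(t)-\alpha u^G(t-t_1)\|_X\to0$. The vorticity of $u^G(t)$ is the heat
kernel at time $1+t$, so $\|u^G(t)-u^G(t-t_1)\|_X\to0$. This completes the
proof of Theorem~\ref{main}.\qed

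\section{Optimality of the threshold}\label{optimal}

To prove Theorem~\ref{sharp} we use two-dimensional flows that vary slowly
in $z$, as in Chemin and Gallagher \cite{CG}. We choose vortices whose
strength depends on the height, so that they wind up the vertical velocity
at different rates.

\subsection{A family of two-dimensional flows}

Let $\psi(t)=e^{t\Delta_x}e^{-|x|^2}$. For $\lambda\in\RR$, let $S_\lambda$
solve
\[
 \partial_tS_\lambda+\lambda\nabla^\perp\psi\cdot\nabla_xS_\lambda
 =\Delta_xS_\lambda,\qquad S_\lambda(0)=x_1e^{-|x|^2}.
\]
Since $\psi$ is radial, $\theta_\lambda=\div_x(x^\perp S_\lambda)$ solves
the same equation, with data $-x_2e^{-|x|^2}$. Then
$W_\lambda=\lambda(\nabla^\perp\psi,\theta_\lambda)$ is a $z$-independent
solution of the Navier-Stokes-Coriolis system for any rotation speed
$\Omega'$. Its pressure is
\[
 p_\lambda=-\lambda^2\int_{|x|}^\infty(\partial_r\psi)^2\,\frac{\mathrm dr}r
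 +\Omega'\lambda\psi .
\]
All these functions are smooth in $(t,\lambda)$ with values in the Schwartz
class. Set $c_0=\|W_1(0)\|_2$.

Fix a nonzero $\phi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\phi\le1$.
We consider periodic profiles given for $|z|\le1/2$ by
\[
 \lambda(z)=\lambda_0+\mu\,\phi(Mz),\qquad M\ge1,
\]
and we set $W(t,x,z)=W_{\lambda(z)}(t,x)$. Then
$\|\partial_zW(0)\|_2=c_0\|\lambda'\|_2$. We claim that there are
$t_*,\lambda_*,\mu_0>0$ and $\lambda_1\in\RR$, depending only on $H$, such
that
\begin{equation}\label{amp}
 \|\partial_zW(t_*)\|_2>4Hc_0\|\lambda'\|_2
\end{equation}
in each of the following cases:
\[
 \text{(a)}\ \ \lambda_0=0,\ \mu=\lambda_*,\ M\ge1;\qquad
 \text{(b)}\ \ \lambda_0=\lambda_1,\ 0<\mu\le\mu_0,\ M=1 .
\]

Indeed, let $\vartheta(s)$ solve
$\partial_s\vartheta+\nabla^\perp\psi(0)\cdot\nabla_x\vartheta=0$ with data
$-x_2e^{-|x|^2}$. The norms $\|\vartheta\|_2$ and
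$\|\partial_s\vartheta\|_2\ne0$ do not depend on $s$. In the time variable
$s=\lambda_*t$, the function $\theta_{\lambda_*\ell}$ has drift
$\ell\nabla^\perp\psi(s/\lambda_*)$ and diffusivity $1/\lambda_*$. An $L^2$
estimate of the difference shows that, for fixed $s$,
$\theta_{\lambda_*\ell}(s/\lambda_*)\to\vartheta(s\ell)$ in $L^2$ as
$\lambda_*\to\infty$, uniformly in $\ell\in[0,1]$. In case (a) with $M=1$,
lower semicontinuity therefore gives
\[
 \liminf_{\lambda_*\to\infty}\lambda_*^{-1}\|\partial_zW(s/\lambda_*)\|_2
 \ge\|\partial_z(\phi\,\vartheta(s\phi))\|_2
 \ge s\|\phi\phi'\|_2\|\partial_s\vartheta\|_2-\|\phi'\|_2\|\vartheta\|_2 .
\]
We take $s$ large, then $\lambda_*$ large, and set $t_*=s/\lambda_*$. This
proves \eqref{amp} for $M=1$, hence for all $M$, as both sides are
proportional to $M^{1/2}$. Since
$\|\partial_zW\|_2^2=\int\lambda'(z)^2
\|(\partial_\lambda W_\lambda)_{\lambda=\lambda(z)}\|_2^2\dd z$, there is a
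value $\lambda=\lambda_1$ at which
$\|\partial_\lambda W_\lambda(t_*)\|_2>4Hc_0$. Case (b) follows by
continuity.

\subsection{Proof of Theorem~\ref{sharp}}

Constants now depend on $H$ only. We use the variables \eqref{rescale} with
a free parameter $B\ge M$, so that the rotation speed is
$\Omega'=\Omega/B^2$. The field
\[
 u^{\rm app}=W-B^{-1}\partial_z\bigl(\lambda(z)S_{\lambda(z)}\bigr)(x^\perp,0)
\]
is divergence-free, does not depend on $\Omega$, and satisfies
$\|\nabla u^{\rm app}\|_\infty\les1$ on $[0,t_*]$. We take
$u_0=u^{\rm app}(0)$. Since $u_0\in H^1$, the solution has finite energy.
We may assume that it exists up to time $t_*$.

Insert $u^{\rm app}$ and $p_{\lambda(z)}$ into the equation. The error
consists of $B^{-1}W_3\partial_zW$, $B^{-1}\partial_zp_{\lambda(z)}e_3$,
$-B^{-2}\partial_z^2W$, and terms containing $u^{\rm app}-W$. For
$1\le j\le3$ we have $\|\lambda^{(j)}\|_\infty\les M^j$ and
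$\|\lambda^{(j)}\|_2\les M^{j-1}\|\lambda'\|_2$. As $M\le B$, the error has
$L^2$ norm $\les B^{-1}(1+|\Omega'|)\|\lambda'\|_2$. The Coriolis term does
not contribute to the $L^2$ estimate for $u-u^{\rm app}$, so
\[
 \|(u-W)(t_*)\|_2\les B^{-1}(1+|\Omega'|)\|\lambda'\|_2 .
\]
Let $\delta=M/B+|\Omega|M/B^3$. Integrating by parts, we have at time $t_*$
\[
 \|\partial_zu\|_2\|\partial_zW\|_2
 \ge\|\partial_zW\|_2^2-\|u-W\|_2\|\partial_z^2W\|_2
 \ge\|\partial_zW\|_2^2-C\delta\|\lambda'\|_2^2 .
\]
Initially, $\|\partial_zu_0\|_2=(c_0+O(M/B))\|\lambda'\|_2$. By \eqref{amp},
there is $\delta_0\in(0,1)$ such that
$\|\partial_zu(t_*)\|_2\ge H\|\partial_zu_0\|_2>0$ whenever
$\delta\le\delta_0$.

It remains to choose the parameters. In case (a) the datum is supported in
$|z|\le1/(2M)$, and in case (b) we have $M=1$. In both cases, in the
original variables,
\[
 \|u_0\|_X\le C_2BM^{-1/2},\qquad\|\partial_zu_0\|_2\le C_2\,\mu M^{1/2}.
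\]
Fix $c_1\in(0,1)$ with $C_2c_1\le\delta_0/2$ and $C_2c_1\lambda_*\le1$.
Given $A$ and $d$, set
\[
 M^{1/2}=\max(1,c_1d),\qquad B=AM^{1/2}/C_2 .
\]
We use case (a) if $c_1d\ge1$. Otherwise we use case (b) with
$\mu=\min(\mu_0,d/C_2)$. Then $\|u_0\|_X\le A$ and
$\|\partial_zu_0\|_2\le d$. If $c\le c_1$, the hypotheses of the theorem give
\[
 \frac MB=\frac{C_2M^{1/2}}A\le\frac{\delta_0}2,\qquad
 \frac{|\Omega|M}{B^3}=\frac{C_2^3|\Omega|}{A^3M^{1/2}}
 \le\frac{2C_2^3\,c}{c_1}.
\]
Thus $B\ge M$, and $\delta\le\delta_0$ for $c$ small enough.\qed

\appendix
\section{Appendix: Dispersive estimates}

The decay rate $1/2$ used in \cite{GR} is too weak for
Section~\ref{global}. We obtain the rate $5/6$ by the usual method for
radial phases, see \cite{GPW}.

\begin{lm}\label{kernel}
Let $\psi\in C_c^\infty((1/8,8))$ and $\xi=(k,\kappa)$. Uniformly in
$\kappa\in\RR$ and $x\in\RR^2$,
\[
 \Bigl|\int_{\RR^2}e^{ik\cdot x+it/|\xi|}\,\psi(|\xi|)\dd k\Bigr|
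 \les|t|^{-5/6}.
\]
\end{lm}

\begin{proof}
We may assume that $|t|\ge1$ and $|\kappa|\le8$. With $r=|k|$ and
$\Phi(r)=(r^2+\kappa^2)^{-1/2}$, we have
\[
 \Phi'=-\frac r{|\xi|^3},\qquad\Phi''=\frac{2r^2-\kappa^2}{|\xi|^5},\qquad
 \Phi'''=\frac{3r(3\kappa^2-2r^2)}{|\xi|^7}.
\]
Split the integral smoothly into the regions $r\le1/32$ and $r\ge1/64$.
The first part vanishes unless $|\kappa|\ge1/10$. The Hessian of
$\Phi(|k|)$ is then uniformly negative definite there, and stationary
phase gives $O(|t|^{-1})$.

In the second region $|\Phi'|\gtrsim1$. If $|x|\le c|t|$ with $c$ small, one
integration by parts gives $O(|t|^{-1})$. Otherwise we integrate over the
angle and use $J_0(s)=(2/\pi s)^{1/2}\cos(s-\pi/4)+O(s^{-3/2})$. Up to an
error $O(|t|^{-3/2})$, we obtain $|x|^{-1/2}$ times one-dimensional
integrals with phases $t\Phi(r)\pm r|x|$ and amplitudes bounded in $C^1$.
On their support, $|\Phi'''|\gtrsim1$ for $|\kappa|/2\le r\le|\kappa|$, and
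$|\Phi''|\gtrsim1$ elsewhere. By van der Corput's lemma
\cite[Chapter VIII]{stein}, these integrals are $O(|t|^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{strichartz}]
If $R\le1$, Bernstein's inequality is enough. So let $R>1$.

Suppose first that $U=0$, and allow the larger spectrum
$N/4\le|\xi|\le4N$. By Lemma~\ref{kernel} and scaling, the kernel of
$e^{\pm i\rho t/|\nabla|}$, smoothly localized to these frequencies, is
$O(N^2(|\rho t|/N)^{-5/6})$. The integral of this bound over $|t|\le\tau$
is $O(N^2\tau R^{-5/6})$. Let $J'\subset J$ be an interval of length at
most $\tau$. The $TT^*$ argument and Duhamel's formula, applied to
$\Pi_\pm w$, give
\[
 \|w\|_{L^2(J',L^\infty)}\les NR^{-5/12}\Bigl(\tau^{1/2}\min_{J'}\|w\|_2
 +\tau\|G\|_{L^2(J',L^2)}\Bigr).
\]
If $|J'|=\tau$, then $\tau^{1/2}\min_{J'}\|w\|_2\le\|w\|_{L^2(J',L^2)}$. We
divide $J$ into intervals of length $\tau$, except for a possibly shorter
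first one. Summing the squares, we get
\begin{equation}\label{free}
 \|w\|_{L^2L^\infty}\les NR^{-5/12}\bigl(\tau^{1/2}\|w(t_0)\|_2
 +\|w\|_{L^2L^2}+\tau\|G\|_{L^2L^2}\bigr).
\end{equation}

In the general case we localize at the scale $L=R/N$, in frames that move
with the fluid. Let $\chi$ be a Schwartz function with $\|\chi\|_2=1$ and
spectrum in $\{|k|\le1/8\}$, and set $\chi_L=L^{-1}\chi(\cdot/L)$. Let
$\Xi(t,y)$ be the flow of $U_h$, with $\Xi(t_0,y)=y$. For $y\in\RR^2$ define
\[
 w^y(t,x)=\exp\Bigl(i\kappa\int_{t_0}^tU_3(t',\Xi(t',y))\dd t'\Bigr)\,
 \chi_L(x)\,w(t,x+\Xi(t,y)).
\]
Since $L\ge1/N$, this function has spectrum in $\{N/4\le|\xi|\le4N\}$. Up to
a translation and a factor of modulus one,
$G^y=(\partial_t-i\rho\Lambda^{-1})w^y$ is equal to
\[
 \chi_L(\cdot-\Xi)\bigl(G+(U(t,\Xi)-U)\cdot\nabla w\bigr)
 +i\rho\,[\chi_L(\cdot-\Xi),\Lambda^{-1}]\,w .
\]
The flow preserves Lebesgue measure, so at fixed $t$ we may replace
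integration in $y$ by integration in $\Xi$. This gives
\[
 \int\|w^y\|_2^2\dd y=\|w\|_2^2,\qquad
 \int\|w^y\|_\infty^2\dd y\ge\|w\|_\infty^2 .
\]
The symbol of $\Lambda^{-1}$ has gradient $O(N^{-2})$ at the relevant
frequencies. By Plancherel's theorem in both $x$ and $\Xi$,
\[
 \int\bigl\|[\chi_L(\cdot-\Xi),\Lambda^{-1}]w\bigr\|_2^2\dd\Xi
 \les N^{-4}\|\nabla\chi_L\|_2^2\|w\|_2^2\les N^{-4}L^{-2}\|w\|_2^2 .
\]
We also have $\||x|^\eps\chi_L\|_2\les L^\eps$ and
$|\rho|N^{-2}L^{-1}=1/\tau$. Hence
\[
 \Bigl(\int\|G^y\|_2^2\dd y\Bigr)^{1/2}
 \les\|G\|_2+(NL^\eps+\tau^{-1})\|w\|_2 .
\]
We apply \eqref{free} to $w^y$, take the square, and integrate in $y$. This
gives the stated estimate.
\end{proof}

\end{document}
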